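\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newtheorem{Problem}[Lemma]{Inverse problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Exp}{Exp}
\newcommand{\p}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathcal D}}

\title[Distance differences on Finsler manifolds]{Determination of a compact Finsler manifold from distance differences on a part of its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C60, 86A22, 53C22}
\keywords{inverse problems, Finsler geometry, distance difference functions, partial data, elastic waves}

\begin{document}

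\begin{abstract}
Consider a compact Finsler manifold whose distance functions are given on an open part $\Gamma$ of the boundary, without labels and each up to an unknown additive constant. With no assumption on the geometry, we prove that these data determine the region visible from $\Gamma$ as a smooth manifold. Over this region they determine the Finsler function, up to an exact one-form, in the directions that lead to $\Gamma$ along minimizing geodesics. In almost every other direction the Finsler function is not determined.

If $\Gamma$ is the whole boundary, or if the rest of the boundary is strictly convex, then every point is visible and we obtain a necessary and sufficient condition for two manifolds to have the same data. Reversible fiberwise real analytic metrics are determined up to isometry on the visible region. This covers Riemannian metrics and the metrics of $qP$-polarized elastic waves, and for these the origin times of the sources are determined too.
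\end{abstract}

\maketitle

\section{Introduction}

We study the recovery of a compact Finsler manifold from the distances between its points and its boundary. De Hoop, Ilmavirta, Lassas and Saksala \cite{HILS} proved that the set of all boundary distance functions determines the smooth manifold, and they found the exact set of directions in which it determines the Finsler function. Their theorem requires the actual values of the distances, and it requires them on the entire boundary. We remove both requirements.

Both matter in the application that motivates the problem. The fastest waves in an anisotropic elastic body travel along the geodesics of a Finsler metric. A seismometer records when such a wave arrives, but the moment of the earthquake is unknown, so travel times are observed only up to a constant that depends on the event. Moreover, seismometers cover only a part of the surface.

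Each of these losses changes the answer. Unknown origin times produce a gauge freedom $F\mapsto F+df$, which has no counterpart among Riemannian metrics. Partial measurements on a non-convex boundary produce shadows, in which even the topology can be lost. We show that the data distinguish the visible region from the shadow, and that over the visible region the gauge is all that the unknown origin times cost.

\subsection{Main results}

Throughout, $(M,F)$ is a smooth, compact, connected Finsler manifold of dimension $n\geq2$ with smooth boundary, and $\Gamma\subset\p M$ is non-empty and relatively open. The distance $d=d_F$ is defined by curves in $M$ and need not be symmetric. A \emph{minimizer} is a non-constant shortest curve with unit speed. Minimizers are of class $C^1$, but they may touch the boundary or run along it. We write $SM$ for the unit sphere bundle, $F^*$ for the dual norm and $\ell$ for the Legendre transform; see Appendix~\ref{Se:appendix}.

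For $x\in M$ we put
\[
r_x=d(x,\cdot)|_\Gamma,\qquad \D(x)=r_x+\R .
\]
Thus $\D$ is a continuous map into the space of bounded functions on $\Gamma$ modulo constants. Knowing $\D(x)$ is the same as knowing the differences $d(x,z)-d(x,z')$ for $z,z'\in\Gamma$. The \emph{distance difference data} of a relatively open set $U\subset M$ of sources are the set $\Gamma$ and the unindexed set $\D(U)$.

\begin{Problem}
What do the distance difference data determine about $(M,F)$?
\end{Problem}

The answer is expressed through three sets.

\begin{Notation}\label{No:sets}
A pair $(x,z)\in M\times\Gamma$ with $x\neq z$ is \emph{direct} if no minimizer from $x$ to $z$ is tangent to $\p M$ at any point, endpoints included. The \emph{visible region} is
\[
\Omega=\Gamma\cup\{x\in M:\ (x,z)\text{ is direct for some }z\in\Gamma\}.
\]
We let $G$ be the set of non-zero vectors at interior points whose geodesic reaches $\p M$, does so for the first time at a point of $\Gamma$, and is minimizing up to that time. Its closure in $TM$ is $\overline G$. Finally, $A\subset\{F^*=1\}$ is the closure of the set of covectors $\ell(\dot c(0))$, where $c$ ranges over all minimizers that end in $\Gamma$.
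\end{Notation}

The set $\Omega$ is open in $M$ (Lemma~\ref{Le:visible}). For $\Gamma=\p M$, the set $G$ is the set $G(M,F)$ of \cite{HILS}. The set $A$ is the part of the slowness surface used by first arrivals at $\Gamma$, including those that bend around the boundary.

For two triples $(M_i,F_i,\Gamma_i)$, $i=1,2$, we index all objects by $i$. Given a bijection $\phi\colon\Gamma_1\to\Gamma_2$, we say that \emph{the data of $U_1$ and $U_2$ agree} if
\begin{equation}\label{eq:data}
\{r^1_x+\R:\ x\in U_1\}=\{r^2_y\circ\phi+\R:\ y\in U_2\}.
\end{equation}
Our first result has no geometric hypotheses.

\begin{Theorem}\label{Th:main}
Let $U_i\subset M_i$ be relatively open and let $\phi\colon\Gamma_1\to\Gamma_2$ be a diffeomorphism for which \eqref{eq:data} holds. Put $X_i=U_i\cap\Omega_i$. Then there are a unique diffeomorphism $\Psi\colon X_1\to X_2$ and a unique $f\in C^\infty(X_1)$ such that
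\begin{equation}\label{eq:gauge}
d_2(\Psi(x),\phi(z))=d_1(x,z)-f(x),\qquad x\in X_1,\ z\in\Gamma_1 .
\end{equation}
On $\Gamma_1\cap U_1$ we have $\Psi=\phi$ and $f=0$. Over $X_1$ we have
\begin{equation}\label{eq:conclusion}
\Psi_*^{-1}\overline G_2=\overline G_1,\qquad
\Psi^*F_2=F_1+df\ \text{ on }\overline G_1,\qquad
\Psi^*A_2=A_1+df .
\end{equation}
If $U_1=M_1$ and $U_2=M_2$, it is enough to assume that $\phi$ is a bijection.
\end{Theorem}

Smoothness here means smoothness up to the boundary. Let $\rho$ be a defining function of $\p M$ that is positive in the interior. The boundary is \emph{strictly convex} at a point if $(\rho\circ\gamma)''(0)<0$ for every unit speed geodesic $\gamma$ tangent to $\p M$ there at time $0$. We will see that $\Omega=M$ under the condition
\begin{equation}\label{eq:convex}
\p M\text{ is strictly convex at every point of }\p M\setminus\Gamma .
\end{equation}
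This condition is void when $\Gamma=\p M$. Under it we can list all manifolds that have the given data.

\begin{Theorem}\label{Th:global}
Suppose that $(M_1,F_1,\Gamma_1)$ satisfies \eqref{eq:convex}. Let $(M_2,F_2,\Gamma_2)$ be arbitrary and let $\phi\colon\Gamma_1\to\Gamma_2$ be a bijection. The following are equivalent.
\begin{enumerate}
\item The data of $M_1$ and $M_2$ agree.
\item There are a diffeomorphism $\Psi\colon M_1\to M_2$ extending $\phi$ and a function $f\in C^\infty(M_1)$ vanishing on $\Gamma_1$ such that $\Psi^*F_2=F_1+df$ on $\overline G_1$.
\end{enumerate}
Moreover, $\{r^1_x:x\in M_1\}=\{r^2_y\circ\phi:y\in M_2\}$ if and only if \textup{(2)} holds with $f=0$.
\end{Theorem}

We call $F$ \emph{fiberwise real analytic} if it is real analytic on each $T_xM\setminus\{0\}$, and \emph{reversible} if $F(-v)=F(v)$ for all $v$.

\begin{Theorem}\label{Th:analytic}
In the setting of Theorem~\ref{Th:main}, let $F_1$ and $F_2$ be fiberwise real analytic. Then $\Psi^*F_2=F_1+df$ on all of $TX_1$. If they are also reversible, then $\Psi^*F_2=F_1$. If in addition $U_1=M_1$, then $f=0$.
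\end{Theorem}

The last theorem shows that these results are sharp.

\begin{Theorem}\label{Th:sharp}
The following statements hold in every dimension $n\ge2$.
\begin{enumerate}
\item The set $\ell^{-1}(A)$ contains $\overline G\cap SM$, and the difference has measure zero in $SM$. Under \eqref{eq:convex} the two sets are equal.
\item For every $v\in SM\setminus\ell^{-1}(A)$ there is a Finsler function $F'$ on $M$ with $d_{F'}=d_F$ on $M\times\Gamma$, but $F'(v)\neq1$ and $(F')^*(\ell(v))\neq1$.
\item There are two reversible Finsler functions on one manifold which have the same distance difference data for $\Gamma=\p M$, and for which $f\neq0$.
\item There are non-homeomorphic Riemannian manifolds $M_1$ and $M_2$ with a common $\Gamma$ such that $\p M_1$ is convex and $\{r^1_x:x\in M_1\}=\{r^2_y:y\in M_2\}$.
\end{enumerate}
\end{Theorem}

Over $\Omega$, the slowness surface is therefore determined up to the gauge exactly on $A$. The set $\overline G$ is optimal for $F$ up to a null set, and exactly optimal under \eqref{eq:convex}. By (3), reversibility alone does not remove the gauge. By (4), one cannot replace $\Omega$ by $M$ in Theorem~\ref{Th:main}, nor strict convexity by convexity in Theorem~\ref{Th:global}.

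\begin{Remark}
The data of any dense set of sources, such as $M^{int}$, give those of $M$ by taking the closure. Hence \cite[Theorem 1.3]{HILS} is the case $\Gamma_i=\p M_i$, $f=0$ of Theorems~\ref{Th:main}, \ref{Th:global} and~\ref{Th:sharp}. We do not address stability or non-compact manifolds. Nor do we describe the partial information that the data may carry about the shadow $M\setminus\Omega$ of a particular manifold.
\end{Remark}

\subsubsection{Outline of the proofs of the main results}

Theorem~\ref{Th:main} is proved in Section~\ref{Se:proof}. The main difficulty is that a visible point of $M_1$ might have the same data as a point of $M_2$ whose signals creep along the boundary. We exclude this in Proposition~\ref{Pr:regular}. Almost every ray traced backwards from $\Gamma$ is nowhere tangent to the boundary. A limit argument then gives an open family of rays that stay in $M_2$, and an open family cannot touch $\p M_2$.

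Distance differences serve as coordinates away from $\Gamma$. Near $\Gamma$ the depth of a source is not part of the data, and we use the radii of curvature of its wave front in place of it. Differentiating \eqref{eq:gauge} shows that open pieces of the two slowness surfaces are translates of each other, which leads to \eqref{eq:conclusion}. Section~\ref{Se:bijection} shows that $\phi$ is automatically smooth when all points are sources. The other theorems are proved in Section~\ref{Se:rest}.

\subsection{Background and related work}

\subsubsection{Geometric inverse problems}

The representation of a Riemannian manifold by its boundary distance functions is due to Kurylev \cite{Kur} and Katchalov, Kurylev and Lassas \cite{KKL}. Lassas and Saksala \cite{LS} introduced distance difference functions, with receivers in an open subset of a closed Riemannian manifold. Receivers on the whole boundary were treated under conditions on the boundary by de Hoop and Saksala \cite{HS} and by Ivanov \cite{Iv1}. Ivanov \cite{Iv2} then removed these conditions. His theorem allows complete Riemannian manifolds and open sets of sources, and it is one of the two Riemannian results closest to ours. Its proof uses the symmetry of the inner product and the Myers--Steenrod theorem. In our setting $\Psi$ need not be an isometry, so a different argument is needed.

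The other closest result is that of Pavlechko and Saksala \cite{PS}. They determine a Riemannian manifold from the functions $r_x$ on an open set $\Gamma$, when the origin times are known and the whole boundary is strictly convex. A horseshoe-shaped domain \cite{HILS2,PS} shows that without convexity the map $x\mapsto r_x$ need not be injective, and the example in Theorem~\ref{Th:sharp}(4) rests on the same effect. To our knowledge, the determination of the visible region without convexity is new even for Riemannian metrics with known origin times.

Stability for travel time data is studied in \cite{ILS,IKLSS}. Related problems for light observation sets in Lorentzian manifolds are solved in \cite{KLU,HU}.

\subsubsection{Finsler geometry}

De Hoop, Ilmavirta, Kykk\"anen and Saksala \cite{HIKS} recently added Lipschitz stability to the theorem of \cite{HILS} for weakly simple Finsler manifolds, still with known origin times and $\Gamma=\p M$. We know of no earlier uniqueness theorem for boundary distance differences of general Finsler metrics. Exact one-forms are a familiar gauge in boundary rigidity; see \cite{Mo} for Randers metrics. Our general references are \cite{BCS,Shen}.

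\section{Elastic waves with unknown origin times}

Let $M\subset\R^3$ be a compact connected domain with smooth boundary, smooth positive density $\varrho$ and smooth stiffness tensor $c_{ijkl}=c_{jikl}=c_{klij}$. Assume that for $p\neq0$ the Christoffel matrix $\varrho^{-1}\sum_{j,k}c_{ijkl}p_jp_k$ is positive definite and that its largest eigenvalue $\lambda(x,p)$ is simple. It is shown in \cite[Section 2]{HILS} that $\sqrt\lambda$ is then dual to a reversible, fiberwise real analytic Finsler function $F$, the $qP$ metric of the body.

We model the first arrival at $z$ from an event at the point $x$ and time $t$ by $t+d_F(x,z)$. This formula is derived from the propagation of singularities in \cite{HILS} under convexity assumptions. For other bodies we take it as the definition of the model.

\begin{Theorem}
Let $(M_i,F_i)$, $i=1,2$, be two such bodies with their $qP$ metrics, and let $\phi\colon\Gamma_1\to\Gamma_2$ be a bijection. Let $(x^i_k,t^i_k)$, $k\in\mathbb N$, be events whose locations are dense in $M_i$. Suppose that
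\[
t^1_k+d_1(x^1_k,z)=t^2_k+d_2(x^2_k,\phi(z)),\qquad k\in\mathbb N,\ z\in\Gamma_1 .
\]
Then $\phi$ extends to a diffeomorphism $\Psi\colon\Omega_1\to\Omega_2$ with $\Psi^*F_2=F_1$. Whenever $x^1_k\in\Omega_1$, we have $x^2_k=\Psi(x^1_k)$ and $t^2_k=t^1_k$. If one of the bodies satisfies \eqref{eq:convex}, then $\Omega_1=M_1$ and $\Omega_2=M_2$.
\end{Theorem}

\begin{proof}
Taking closures gives \eqref{eq:data} with $U_i=M_i$, so Theorems~\ref{Th:main} and~\ref{Th:analytic} provide $\Psi$, with $f=0$. Lemma~\ref{Le:injective} gives $x^2_k=\Psi(x^1_k)$, and then \eqref{eq:gauge} gives $t^2_k=t^1_k$. The last claim is shown in the proof of Theorem~\ref{Th:global}.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}\label{Se:proof}

We extend $(M,F)$ to a closed Finsler manifold $(N,F)$ with $M=\{\rho\geq0\}$. Geodesics and exponential maps are those of $N$, and $\gamma_v$ is the geodesic with $\dot\gamma_v(0)=v$. Distances and minimizers are always those of $M$.

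We use Lemma~\ref{Le:minimizers} freely. Since minimizers are $C^1$, they have no corners, and they can meet $\p M$ at an intermediate time only tangentially. In particular, a minimizer of a direct pair is a geodesic that lies in $M^{int}$ apart from its endpoints.

Statements without indices concern a single manifold. In statements about two manifolds we assume \eqref{eq:data} and identify $\Gamma_1=\Gamma_2=\Gamma$ by the diffeomorphism $\phi$.

\subsection{Smoothness of the distance to the receivers}

Let $B$ and $\overline B$ be the images in $T^*\Gamma$ of $\{F^*<1\}$ and $\{F^*\le1\}$ under restriction to $T\Gamma$. The set $B$ is open, and each of its fibers is the interior of the corresponding fiber of $\overline B$. For a unit vector $v$ at a point of $\Gamma$, the convex function $s\mapsto F^*(\ell(v)+s\,d\rho)$ has derivative $d\rho(v)$ at $s=0$. Hence $\ell(v)|_{T\Gamma}\in B$ exactly when $v$ is transversal to $\Gamma$. Conversely, each $\xi\in B$ arises in this way from exactly one inward and one outward unit vector. We call the outward one $\eta(\xi)$. By the implicit function theorem, $\eta$ is a diffeomorphism of $B$ onto the set of strictly outward unit vectors over $\Gamma$.

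That set is a hypersurface of $SN$ transversal to the geodesic flow. Therefore
\[
\Phi\colon B\times\R\to SN,\qquad \Phi(\xi,t)=\dot\gamma_{\eta(\xi)}(-t),
\]
is a local diffeomorphism. We call $\beta_\xi(t)=\gamma_{\eta(\xi)}(-t)$, $t\ge0$, the \emph{ray} of $\xi$. It follows that
\begin{equation}\label{eq:open}
(\xi,t)\mapsto\beta_\xi(t)\ \text{ is an open map from $B\times(0,\infty)$ to $N$.}
\end{equation}
Let $e(\xi)\in(0,\infty]$ be the first positive time at which the ray meets $\p M$. We call $\xi$ \emph{glancing} if its ray is tangent to $\p M$ at some time. The unit vectors tangent to $\p M$ form a manifold of dimension $2n-3$, and so does their preimage under $\Phi$. As $\dim B=2n-2$, the glancing covectors form a null set.

\begin{Lemma}\label{Le:arrival}
Let $x\in M$ and $z\in\Gamma$ be distinct. Suppose that $r_x-\psi$ has a local minimum at $z$, where $\psi$ is smooth near $z$ in $\Gamma$, and put $\xi=d\psi(z)$. Let $c\colon[0,T]\to M$ be any minimizer from $x$ to $z$. Then $\ell(\dot c(T))|_{T\Gamma}=\xi$, so $\xi\in\overline B$. If $\xi\in B$, then
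\[
c(T-t)=\beta_\xi(t),\qquad 0\le t\le\min\{T,e(\xi)\}.
\]
If $\xi\in B$ is not glancing, then $T\le e(\xi)$.
\end{Lemma}

\begin{proof}
By \eqref{eq:var_end} we have $\psi(z')-\psi(z)\le\ell(\dot c(T))(z'-z)+o(|z'-z|)$ for $z'\in\Gamma$, which gives the first claim. The vector $\dot c(T)$ does not point inward, so it equals $\eta(\xi)$ if $\xi\in B$. Traced backwards, $c$ then enters the interior and is a geodesic until it meets $\p M$ again. If $e(\xi)<T$, this happens at an intermediate time, and hence tangentially.
\end{proof}

\begin{Definition}
A direct pair $(x,z)$ is \emph{regular} if the minimizer from $x$ to $z$ is unique and its endpoints are not conjugate along it. We denote its initial velocity by $v(x,z)$.
\end{Definition}

Part (3) of the next lemma extends the fact that a point is not conjugate to a closest boundary point \cite[Lemma 2.13]{KKL}. It takes the place of the study of cut loci in \cite{PS}.

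\begin{Lemma}\label{Le:regular}
\begin{enumerate}
\item The direct pairs form an open subset of $M\times\Gamma$.
\item The regular pairs form an open set on which $d$ is smooth and $d_xd(x,z)=-\ell(v(x,z))$. On this set $z\mapsto v(x,z)$ is a local diffeomorphism into $S_xM$, and $\xi(x,z):=dr_x(z)$ defines an open map and a submersion into $B$.
\item If $(x,z)$ is direct and $r_x-\psi$ has a local minimum at $z$ for some smooth $\psi$, then $(x,z)$ is regular.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) A $C^1$ limit of minimizers that are somewhere tangent to $\p M$ is somewhere tangent to $\p M$. The claim thus follows from Lemma~\ref{Le:minimizers}.

(2) Let $(x_0,z_0)$ be regular and put $w_0=d(x_0,z_0)v(x_0,z_0)$. For $(x,z)$ near $(x_0,z_0)$, the equation $\exp_xw=z$ has a unique solution $w(x,z)$ near $w_0$. It depends smoothly on $(x,z)$, and $\exp_x$ is non-singular there. By (1), the minimizers of nearby pairs are geodesics, and by compactness they are $C^1$-close to the minimizer of $(x_0,z_0)$. So nearby pairs are regular, with $d=F(w)$ and $v=w/F(w)$. The formula for $d_xd$ follows from \eqref{eq:var_start} at interior points and by continuity at boundary points.

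The hypersurface $\exp_x^{-1}(\Gamma)$ is transversal to the radial direction at $w$. Hence $z\mapsto v(x,z)$ is a local diffeomorphism, and $(x,z)\mapsto v(x,z)\in SN$ has invertible differential. By Lemma~\ref{Le:arrival},
\[
\Phi(\xi(x,z),d(x,z))=v(x,z),
\]
so $\xi$ is a submersion. The value $\xi(x,z)$ does not change when $x$ moves slightly along the minimizer into $M^{int}$. Thus $\xi$ is open also at pairs with $x\in\p M$.

(3) Put $\xi=d\psi(z)$ and $T=d(x,z)$. Minimizers from $x$ arrive transversally at $z$, so Lemma~\ref{Le:arrival} shows that $\xi\in B$ and that there is only one of them, say $c$. For a small $\epsilon>0$ and $a=c(T-\epsilon)$, the pair $(a,z)$ is regular.

For $z'\in\Gamma$ near $z$, choose a minimizer $c'$ from $x$ to $z'$. By (1) it is a geodesic, and it tends to $c$ as $z'\to z$. Let $T'$ be its length, $a'=c'(T'-\epsilon)$ and $\xi'=\xi(a',z')$. As $d$ is smooth near $(a,z)$, we have in coordinates on $\Gamma$
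\[
r_x(z'')-r_x(z')\le d(a',z'')-d(a',z')\le\xi'(z''-z')+C|z''-z'|^2
\]
for all $z',z''$ near $z$. Normalize $h=r_x-\psi$ by $h(z)=0$. The case $z'=z$ gives $h\le C|\cdot-z|^2$. The general case then gives
\[
0\le h(z'')\le C|z'-z|^2+(\xi'-d\psi(z'))(z''-z')+C|z''-z'|^2 .
\]
Letting $z''$ range over the sphere $|z''-z'|=|z'-z|$, we get $|\xi'-\xi|\le C|z'-z|$. Also $|T'-T|\le C|z'-z|$. So the vectors $w=T\Phi(\xi,T)$ and $w'=T'\Phi(\xi',T')$ of $T_xN$ satisfy
\[
\exp_xw'=z',\qquad |w'-w|\le C|z'-z| .
\]
It follows that the range of the differential of $\exp_x$ at $w$ contains $T_z\Gamma$. It also contains the transversal vector $\dot c(T)$. Hence $x$ and $z$ are not conjugate.
\end{proof}

Let $0_z$ be the zero of $T^*_z\Gamma$ and put $\exp^\perp(z,s)=\beta_{0_z}(s)$. Near any $z_0\in\Gamma$ this map defines \emph{boundary normal coordinates} $(z,s)$, $s\ge0$. If an interior point $x$ is near $z_0$, then every closest boundary point $z$ of $x$ is near $z_0$, and so lies in $\Gamma$. Lemmas~\ref{Le:arrival} and~\ref{Le:regular}(3) with $\psi=0$ show that $(x,z)$ is regular and that $x=\exp^\perp(z,d(x,z))$. Consequently, for $z$ near $z_0$ and small $s>0$, the point $x=\exp^\perp(z,s)$ has the following properties:
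\begin{equation}\label{eq:normal}
(x,z)\text{ is regular},\qquad \min r_x=r_x(z)=s .
\end{equation}

\begin{Lemma}\label{Le:visible}
The set $\Omega$ is open in $M$, and every $x\in\Omega\setminus\Gamma$ belongs to a regular pair.
\end{Lemma}

\begin{proof}
Openness follows from Lemma~\ref{Le:regular}(1) and \eqref{eq:normal}. Let $(x,z)$ be direct, and take a closed coordinate ball about $z$ in $\Gamma$ all of whose points form direct pairs with $x$. For large $K$, the minimum of $r_x+K|\cdot-z|^2$ over this ball is attained in its interior. Lemma~\ref{Le:regular}(3) applies at the minimum point.
\end{proof}

The next lemma provides the substitute for the depth of a source.

\begin{Lemma}\label{Le:hessian}
Fix coordinates on $\Gamma$ near $z_0$. Let $H(z,s)$ be the Hessian matrix at $z$ of $r_x$, where $x=\exp^\perp(z,s)$ and $s>0$. Near $(z_0,0)$ we have $H(z,s)^{-1}=sK(z,s)$, where $K$ is smooth and positive definite up to $s=0$. In particular, $z$ and $\kappa=s\tr K=\tr H^{-1}$ are smooth coordinates on $M$ near $z_0$.
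\end{Lemma}

\begin{proof}
In boundary normal coordinates, consider the geodesic from $(z,s)$ in the direction $(\theta,-1)$, where $\theta\in\R^{n-1}$ is small. Let $E(z,s,\theta)\in\Gamma$ be its exit point, and let $\Xi(z,s,\theta)$ be the components of the covector in $B$ that corresponds to its exit direction. By transversality, $E$ and $\Xi$ are smooth up to $s=0$, and
\[
E(z,s,\theta)=z+s\theta+s^2R(z,s,\theta)
\]
with $R$ smooth. The matrix $\p_\theta\Xi$ is invertible at $s=0$, because $\eta$ is a diffeomorphism.

Fix $s>0$. By \eqref{eq:normal} and Lemma~\ref{Le:regular}(2), our geodesic is the minimizer of a regular pair when $\theta$ is small enough, and so $dr_x(E)=\Xi$. Differentiation at $\theta=0$ gives $H\,\p_\theta E=\p_\theta\Xi$. Thus $H^{-1}=sK$, where $K=(I+s\,\p_\theta R)(\p_\theta\Xi)^{-1}$ is smooth and invertible up to $s=0$. Since $z$ minimizes $r_x$, the matrix $K$ is symmetric and positive semidefinite for $s>0$, and by continuity for $s=0$. Being invertible, it is positive definite.
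\end{proof}

\subsection{Topology}

We first show that a visible point is distinguished by its data from all other points, visible or not. Note that for $z\in\Gamma$ we have
\begin{equation}\label{eq:cone}
r_z(z')\ge C^{-1}|z'-z|\qquad\text{for $z'$ near $z$},
\end{equation}
so $r_z$ is not differentiable at $z$.

\begin{Lemma}\label{Le:injective}
If $x\in\Omega$, $x'\in M$ and $\D(x)=\D(x')$, then $x=x'$.
\end{Lemma}

\begin{proof}
Write $r_{x'}=r_x+a$. If $x\in\Gamma$ and $x'\ne x$, then \eqref{eq:var_end} bounds $r_x(z')=r_{x'}(z')-r_{x'}(x)$ above by a linear function of $z'-x$ plus $o(|z'-x|)$. This contradicts \eqref{eq:cone}.

Let $x\notin\Gamma$. Choose a non-empty open set $W\subset\Gamma$ on which $(x,z)$ is regular and $z\mapsto v(x,z)$ is injective. Let $c_z$ be the minimizer from $x$ to $z\in W$. Since $r_{x'}$ is smooth on $W$, we have $x'\notin W$. By Lemma~\ref{Le:arrival}, a minimizer from $x'$ to $z$ and the curve $c_z$, both traced backwards from $z$, agree until the shorter one ends. If $a=0$, this gives $x=x'$.

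If $a>0$, it gives $d(x',x)=a$. A fixed minimizer from $x'$ to $x$ followed by $c_z$ is then a minimizer for every $z\in W$. It has no corner, so $v(x,z)$ does not depend on $z$, a contradiction.

If $a<0$, then $c_z(-a)=x'$ for all $z\in W$. Following $c_{z_1}$ up to $x'$ and $c_{z_2}$ afterwards gives a minimizer from $x$ to $z_2$. By uniqueness $v(x,z_1)=v(x,z_2)$, again a contradiction.
\end{proof}

The central step is that regularity can be read from the data.

\begin{Proposition}\label{Pr:regular}
Let $x_0\in U_1$ and let $(x_0,z_0)$ be regular in $M_1$. Then there is exactly one $y_0\in M_2$ with $\D_2(y_0)=\D_1(x_0)$, and $(y_0,z_0)$ is regular in $M_2$.
\end{Proposition}

\begin{proof}
Let $V\times W\subset U_1\times\Gamma$ be an open neighborhood of $(x_0,z_0)$ consisting of regular pairs. In this proof $\xi(x,z)=dr^1_x(z)$ is computed in $M_1$, while the rays $\beta_\xi$ and the word ``glancing'' refer to $M_2$.

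For each $x\in V$ there is $y\in M_2$ with $\D_2(y)=\D_1(x)$. For any such $y$, the function $r^2_y$ is smooth on $W$ with differential $\xi(x,\cdot)$. So $y\notin W$, and Lemma~\ref{Le:arrival} gives $\xi(V\times W)\subset\overline B_2$. The set $\xi(V\times W)$ is open, hence contained in $B_2$. The rays $\beta_{\xi(x,z)}$ are therefore defined.

Call $y\in M_2$ a \emph{focus} of $x\in V$ if $\D_2(y)=\D_1(x)$ and, for all $z\in W$,
\begin{equation}\label{eq:focus}
\beta_{\xi(x,z)}\big([0,d_2(y,z)]\big)\subset M_2,\qquad
\beta_{\xi(x,z)}\big(d_2(y,z)\big)=y .
\end{equation}
The pairs $(x,y)$ with this property form a closed subset of $V\times M_2$.

\emph{Step 1: every $x\in V$ has a focus.} The map $\xi$ is a submersion and the glancing covectors form a null set. By Fubini's theorem, almost every $x\in V$ is such that $\xi(x,z)$ is non-glancing for almost every $z\in W$. Take such an $x$ and any $y$ with $\D_2(y)=\D_1(x)$. Lemma~\ref{Le:arrival} gives \eqref{eq:focus} for almost all $z\in W$, and continuity gives it for all. Thus a dense set of points of $V$ have foci. As $M_2$ is compact, all points of $V$ do.

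\emph{Step 2: the ray avoids the boundary.} The foci of $x_0$ form a compact set. Choose one, $y_0$, for which $T_0=d_2(y_0,z_0)$ is least, and put $\xi_0=\xi(x_0,z_0)$. Let $0<t_1<T_0$. If $(x,z)$ is close to $(x_0,z_0)$, then every focus $y$ of $x$ satisfies $d_2(y,z)>t_1$. Indeed, a limit of counterexamples would be a focus of $x_0$ contradicting the choice of $y_0$.

Since $\xi$ is an open map, Step 1 now shows that $\beta_{\xi'}([0,t_1])\subset M_2$ for all $\xi'$ in a neighborhood of $\xi_0$. By \eqref{eq:open}, $\beta_{\xi_0}((0,t_1))\subset M_2^{int}$. As $t_1$ was arbitrary, $e_2(\xi_0)\ge T_0$. By Lemma~\ref{Le:arrival}, the only minimizer from $y_0$ to $z_0$ is $t\mapsto\beta_{\xi_0}(T_0-t)$.

\emph{Step 3: conclusion.} If $y_0\in M_2^{int}$, we have shown that $(y_0,z_0)$ is direct. Let $y_0\in\p M_2$. The map
\[
W\to S_{y_0}M_2,\qquad z\mapsto\Phi_2\big(\xi(x_0,z),d_2(y_0,z)\big),
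\]
is an immersion, because $\Phi_2$ is a local diffeomorphism and $\xi(x_0,z)$ has base point $z$. Both manifolds have dimension $n-1$, so the image is open. By \eqref{eq:focus} it lies in $\{d\rho_2\ge0\}$, and hence in $\{d\rho_2>0\}$. So $(y_0,z_0)$ is direct in this case too.

Since $r^2_{y_0}$ is smooth near $z_0$, the pair is regular by Lemma~\ref{Le:regular}(3). In particular $y_0\in\Omega_2$, and Lemma~\ref{Le:injective} gives uniqueness.
\end{proof}

We turn to the points of $\Gamma$.

\begin{Lemma}\label{Le:collar}
Let $z_0\in\Gamma\cap U_1$. Use the same coordinates on $\Gamma$ to define the charts $(z,\kappa_i)$ of Lemma~\ref{Le:hessian} on $M_i$. If $x\in M_1$ is close to $z_0$ and $y\in M_2$ has the same coordinates as $x$, then $\D_2(y)=\D_1(x)$. In particular $\D_2(z_0)=\D_1(z_0)$.
\end{Lemma}

\begin{proof}
Choose a compact neighborhood $W$ of $z_0$ in $\Gamma$ and $\epsilon>0$ so that \eqref{eq:normal} and Lemma~\ref{Le:hessian} apply on $W\times[0,\epsilon]$ in both manifolds, and so that $\exp_1^\perp$ maps this set into $U_1$. Let $x=\exp_1^\perp(z,s)$ with $z\in W$ and $0<s\le\epsilon$. Proposition~\ref{Pr:regular} gives $y$ with $\D_2(y)=\D_1(x)$ and $(y,z)$ regular. Since $dr^2_y(z)=0$, the minimizer from $y$ to $z$ is the reversed normal ray, and $y=\exp^\perp_2(z,\sigma)$ with $\sigma=d_2(y,z)$.

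Suppose that $\sigma\ge\epsilon$. Then $y'=\exp_2^\perp(z,\epsilon)$ lies on this minimizer, and by the triangle inequality $r^2_y-r^2_{y'}$ is maximal at $z$. Hence $H_1(z,s)\le H_2(z,\epsilon)$. Since $H_1=s^{-1}K_1^{-1}$, this fails for all small $s$, uniformly in $z\in W$.

For small $s$ we thus have $\sigma<\epsilon$ and $H_2(z,\sigma)=H_1(z,s)$. So $\kappa_2(y)=\kappa_1(x)$, which is the claim for $s>0$. The case $s=0$ follows by continuity.
\end{proof}

By Lemma~\ref{Le:visible}, Proposition~\ref{Pr:regular} and Lemmas~\ref{Le:collar} and~\ref{Le:injective}, for each $x\in X_1$ there is exactly one point $\Psi(x)\in M_2$ with
\begin{equation}\label{eq:Psi}
\D_2(\Psi(x))=\D_1(x).
\end{equation}
This point lies in $\Omega_2$, and $\Psi(x)=x$ for $x\in\Gamma\cap U_1$.

\begin{Proposition}\label{Pr:homeo}
The map $\Psi$ is a homeomorphism of $X_1$ onto $X_2$. For $x\in X_1$, the pair $(x,z)$ is regular if and only if $(\Psi(x),z)$ is.
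\end{Proposition}

\begin{proof}
By \eqref{eq:data} and uniqueness, $\Psi(x)\in U_2$. The graph of $\Psi$ is closed in $X_1\times M_2$ and $M_2$ is compact, so $\Psi$ is continuous. Exchanging the manifolds gives a continuous inverse. The last claim is Proposition~\ref{Pr:regular}, applied in both directions.
\end{proof}

\subsection{Differentiable structure}

By \eqref{eq:Psi} there is a unique function $f$ on $X_1$ for which \eqref{eq:gauge} holds. Taking $x=z$ shows that $f=0$ on $\Gamma\cap U_1$.

\begin{Proposition}\label{Pr:diffeo}
The map $\Psi$ is a diffeomorphism and $f$ is smooth.
\end{Proposition}

\begin{proof}
Near a point of $\Gamma\cap U_1$, Lemma~\ref{Le:collar} says that $\Psi$ is the identity in the smooth charts $(z,\kappa_i)$. By \eqref{eq:normal} we have $f=s_1-s_2\circ\Psi$ there, where $s_i$ is the normal coordinate of $M_i$. So $\Psi$ and $f$ are smooth near such a point.

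Let $x_0\in X_1\setminus\Gamma$ and $y_0=\Psi(x_0)$. Choose a non-empty open set $W\subset\Gamma$ such that $(x_0,z)$ and $(y_0,z)$ are regular for $z\in W$. The covectors $\ell_2(v_2(y_0,z))$, $z\in W$, fill an open piece of the strictly convex hypersurface $\{F_2^*=1\}\subset T^*_{y_0}M_2$. As $n\ge2$, this piece lies in no affine hyperplane. Pick $z_0,\dots,z_n\in W$ whose covectors are affinely independent, and put
\[
Y_i=\big(d_i(\cdot,z_k)-d_i(\cdot,z_0)\big)_{k=1}^n .
\]
By Lemma~\ref{Le:regular}(2), $Y_2$ has invertible differential at $y_0$, so it embeds a neighborhood of $y_0$ smoothly in $\R^n$. The map $Y_2\circ\Psi=Y_1$ is smooth near $x_0$. Hence so are $\Psi$ and $f=d_1(\cdot,z_0)-d_2(\Psi(\cdot),z_0)$. By symmetry $\Psi^{-1}$ is smooth.
\end{proof}

\subsection{Finsler structure}

We express $\overline G$ and $A$ through differentials of distance functions. Let $\widehat G\subset G$ consist of the positive multiples of the vectors $v(x,z)$, where $(x,z)$ is regular and $x\in M^{int}$. By Lemma~\ref{Le:regular}(2) this set is open. The next lemma is the counterpart of the density statement in \cite[Section 3.3]{HILS}, and the idea of tilting a tangential exit direction comes from there.

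\begin{Lemma}\label{Le:dense}
The set $\widehat G$ is dense in $\overline G$.
\end{Lemma}

\begin{proof}
Let $v\in G$ be a unit vector and let $\gamma=\gamma_v$ first meet $\p M$ at $z=\gamma(T)$. Fix $0<s<T$. Any minimizer from $\gamma(s)$ to $z$ continues $\gamma|_{[0,s]}$ without a corner, so it equals $\gamma|_{[s,T]}$. Moreover, $\gamma(s)$ is not conjugate to $z$. Otherwise the index form of $\gamma|_{[0,T]}$ would be negative on some field vanishing at both ends, and by approximation in $H^1$ on one that vanishes near $T$. The corresponding variation stays in $M$ and shortens $\gamma$.

If $\zeta=\dot\gamma(T)$ is transversal to $\p M$, we conclude that $\dot\gamma(s)\in\widehat G$. Letting $s\to0$ shows that $v$ is in the closure of $\widehat G$.

Let $\zeta$ be tangent to $\p M$, and put $L=T-s$. Choose $\nu\in T_zM$ with $d\rho(\nu)=-1$ and set
\[
\zeta_h=\frac{\zeta+h\nu}{F(\zeta+h\nu)},\qquad g(h,t)=\rho(\gamma_{\zeta_h}(-t)).
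\]
Then $g(h,0)=0$ and $\p_t\p_hg(0,0)=1$. So there is $t_0>0$ such that $\p_hg>0$ for small $h$ and $0<t\le t_0$. Also $g(0,t)>0$ for $0<t\le L$. For small $h>0$ we therefore have $g(h,t)>0$ on $(0,t_0]$ by monotonicity, and on the rest of $(0,L]$ by continuity. Thus $\gamma_{\zeta_h}|_{[-L,0]}$ runs in $M^{int}$ until it exits transversally at $z$.

We claim that this geodesic is a minimizer. The map $\Exp(w)=\gamma_w(-1)$ on $T_zN$ is injective and non-singular on the segment $[0,L]\zeta$. Hence it is a $C^1$ diffeomorphism on a convex neighborhood $Q$ of that segment. By Gauss' lemma, a curve in $\Exp(Q)$ from $\Exp(w)$, $w\in Q$, to $z$ has length at least $F(w)$. As $h\to0$, the minimizers from $\Exp(L\zeta_h)$ to $z$ converge to the unique minimizer $\gamma|_{[s,T]}$. For small $h$ they lie in $\Exp(Q)$, and so have length at least $L$. This proves the claim.

By the transversal case, $\dot\gamma_{\zeta_h}(-L)$ is in the closure of $\widehat G$. It remains to let $h\to0$ and then $s\to0$.
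\end{proof}

\begin{Lemma}\label{Le:A}
The set $A$ is the closure of the set of covectors $-d_xd(x,z)$, where $z\in\Gamma$, $x\in M^{int}$ and $d(\cdot,z)$ is differentiable at $x$. Each such covector equals $\ell(\dot c(0))$ for every minimizer $c$ from $x$ to $z$.
\end{Lemma}

\begin{proof}
The second claim follows from \eqref{eq:var_start}, and it gives one inclusion. Conversely, let $c\colon[0,T]\to M$ be a minimizer ending at $z\in\Gamma$, and let $0<t<T$. Since there are no corners, every minimizer from $c(t)$ to $z$ has initial velocity $\dot c(t)$. By Rademacher's theorem there are interior points $x_j\to c(t)$ at which $d(\cdot,z)$ is differentiable. The $C^1$ compactness of minimizers gives $-d_xd(x_j,z)\to\ell(\dot c(t))$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main} when $\phi$ is a diffeomorphism]
We have constructed $\Psi$ and $f$, and they are unique because \eqref{eq:gauge} implies \eqref{eq:Psi}. To prove \eqref{eq:conclusion}, identify $X_1$ with $X_2$ by $\Psi$. Then $d_2(\cdot,z)=d_1(\cdot,z)-f$ on $X_1$, and Lemma~\ref{Le:A} gives $A_2=A_1+df$ over $X_1$.

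Let $x\in X_1$ be an interior point and let $(x,z)$ be regular. By Proposition~\ref{Pr:homeo} this means the same in both manifolds. Write $v_i=v_i(x,z)$, and $p_i(z')=\ell_i(v_i(x,z'))$ for $z'$ near $z$. Differentiating \eqref{eq:gauge} gives
\[
p_2(z')=p_1(z')+df(x).
\]
The map $p_i$ parametrizes an open piece of $\{F_i^*=1\}\subset T_x^*X_1$, whose tangent space at $p_i(z)$ is the annihilator of $v_i$. The two pieces are translates of each other, so $v_2=\mu v_1$ for some $\mu\neq0$. For $z'\ne z$, the covector $p_i(z')-p_i(z)$ does not depend on $i$, and by \eqref{eq:fundamental} it is negative on $v_i$. Hence $\mu>0$, and
\[
F_2(v_1)=p_2(z)(v_1)=p_1(z)(v_1)+df(v_1)=F_1(v_1)+df(v_1).
\]
Thus $\widehat G_1=\widehat G_2$ over $X_1$, and $F_2=F_1+df$ on this set. As $X_i$ is open in $M_i$, Lemma~\ref{Le:dense} extends both statements to the sets $\overline G_i$.
\end{proof}

\section{Completion of the proof of Theorem~\ref{Th:main}}\label{Se:bijection}

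The last sentence of Theorem~\ref{Th:main} is a consequence of the next lemma. As in Lemma~\ref{Le:collar}, we use that $r_x-r_{x'}$ is maximal at $z$ whenever $x'$ lies on a minimizer from $x$ to $z$. Ivanov \cite{Iv2} uses this property to recognize geodesics from the data.

\begin{Lemma}
If a bijection $\phi\colon\Gamma_1\to\Gamma_2$ satisfies \eqref{eq:data} with $U_i=M_i$, then it is a diffeomorphism.
\end{Lemma}

\begin{proof}
For $z\in\Gamma_1$, the function $d_2(\phi(z),\phi(\cdot))$ differs from some $r^1_x$ by a constant. It is therefore continuous, and it vanishes at $z$. So $\phi$ is continuous at $z$, and by symmetry it is a homeomorphism. We identify $\Gamma_1$ and $\Gamma_2$ as topological spaces and fix a point $z$ in them.

By Lemma~\ref{Le:injective} we can choose $x=\exp_1^\perp(z,s)$, with $s>0$ small, such that $\D_1(x)\ne\D_2(z)$. Take $y\in M_2$ with $\D_2(y)=\D_1(x)$. Then $y\ne z$ and $r^2_y$ is minimal at $z$. By Lemma~\ref{Le:arrival} with $\psi=0$, a minimizer from $y$ to $z$ passes through $y'=\exp_2^\perp(z,\epsilon)$ for all small $\epsilon>0$. Choose $\epsilon$ so that $\D_2(y')\neq\D_1(z)$, and take $x'\in M_1$ with $\D_1(x')=\D_2(y')$. Then $x'\ne z$ and $r^1_{x'}$ is minimal at $z$.

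We apply Lemma~\ref{Le:arrival} to $x'$. If $d_1(x',z)>s$, then a minimizer from $x'$ to $z$ passes through $x$, so $r^1_{x'}-r^1_x$ is maximal at $z$. Its negative differs from $r^2_y-r^2_{y'}$ by a constant, so it too is maximal at $z$. Then $\D_1(x')=\D_1(x)$, contrary to Lemma~\ref{Le:injective}. Hence $x'=\exp^\perp_1(z,s')$ with $0<s'\le s$. By \eqref{eq:normal}, both $(x',z)$ and $(y',z)$ are regular.

Let $q\in M_2$ be close to $y'$. By compactness and Lemma~\ref{Le:injective}, any point of $M_1$ with the same data as $q$ is close to $x'$. It thus forms a regular pair with $z$, and $r^2_q\circ\phi$ is smooth near $z$ in $\Gamma_1$. By Lemma~\ref{Le:regular}(2), the covectors $dr^2_q(z)$ fill an open subset of $T^*_z\Gamma_2$. So some of the functions $r^2_q$ form a coordinate system of $\Gamma_2$ near $z$, and $\phi$ is smooth near $z$. The same argument applies to $\phi^{-1}$.
\end{proof}

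\section{Proofs of Theorems~\ref{Th:global}, \ref{Th:analytic} and \ref{Th:sharp}}\label{Se:rest}

\subsection{Two auxiliary results}

\begin{Lemma}\label{Le:convex}
A minimizer is not tangent to $\p M$ at a point of strict convexity. If \eqref{eq:convex} holds, then $\Omega=M$.
\end{Lemma}

\begin{proof}
Let $\p M$ be strictly convex at $q$. Two points of $M$ near $q$ are joined in $N$ by a unique shortest curve, which is a short geodesic $\gamma$. By continuity, $(\rho\circ\gamma)''<0$ wherever $(\rho\circ\gamma)'=0$. So $\rho\circ\gamma$ has no interior minimum, and $\gamma$ lies in $M$. Hence minimizers are geodesics near $q$. A geodesic tangent to $\p M$ at $q$ leaves $M$ in both time directions, which proves the first claim.

Under \eqref{eq:convex}, the points where $\p M$ is not strictly convex form a compact set $Z\subset\Gamma$. Let $x\in M\setminus\Gamma$. Suppose first that $r_x$ attains its infimum at some $z\in\Gamma$. Minimizers from $x$ to $z$ do not meet $Z$ before their endpoint, and by Lemma~\ref{Le:arrival} they arrive transversally. So $(x,z)$ is direct. If the infimum is not attained, there is $z\in\Gamma$ with $r_x(z)<r_x(z')$ for all $z'\in Z$. Minimizers from $x$ to $z$ then avoid $Z$, and again $(x,z)$ is direct.
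\end{proof}

The next lemma needs no smallness of $F'-F$. We write $\p_vF'$ for the derivative of $F'$ along the fibers.

\begin{Lemma}\label{Le:converse}
Let $F'$ be a Finsler function on $M$ and let $f\in C^\infty(M)$ vanish on $\Gamma$. Suppose that $\p_vF'(v)=\ell(v)+df$ for all $v\in\ell^{-1}(A)$. Then
\[
d_{F'}(x,z)=d_F(x,z)-f(x),\qquad x\in M,\ z\in\Gamma .
\]
\end{Lemma}

\begin{proof}
By Euler's identity, $F'=F+df$ on $\ell^{-1}(A)$. All velocities of an $F$-minimizer from $x$ to $z$ lie in this set, so its $F'$-length is $d_F(x,z)-f(x)$. This bounds $d_{F'}(x,z)$ from above.

The function $u=d_F(\cdot,z)-f$ is Lipschitz and vanishes at $z$. By Lemma~\ref{Le:A}, at almost every point we have $-du=\ell(v)+df=\p_vF'(v)$ for some $v\in\ell^{-1}(A)$. Thus $-du\le F'$ almost everywhere, by \eqref{eq:fundamental} for $F'$. Mollifying $u$ in charts, we see that its decrease along a $C^1$ curve in $M^{int}$ is at most the $F'$-length of the curve. Every $C^1$ curve in $M$ is a $C^1$ limit of such curves, so $u(x)\le d_{F'}(x,z)$.
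\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{Th:sharp}]
(1) The inclusion holds by definition. By Lemma~\ref{Le:A}, each $v\in\ell^{-1}(A)$ is a limit of initial velocities of minimizers $c$ from interior points to $\Gamma$. If the first boundary point on $c$ lies in $\Gamma$, then $\dot c(0)\in G$. Otherwise $c$ is tangent to $\p M$ at that point, which Lemma~\ref{Le:convex} excludes under \eqref{eq:convex}. In general, $\dot c(0)$ then belongs to the set of unit vectors whose geodesic is tangent to $\p M$ at some time in $[0,\operatorname{diam}M]$. This set is compact. It is null in $SN$, being contained in a smooth image of a manifold of dimension $2n-2$.

(2) Let $\chi$ be smooth and homogeneous of degree zero on $TM\setminus0$, with $\chi(v)=1$ and $\chi=0$ near $\ell^{-1}(A)$. As in \cite{HILS}, $F'=(1-\epsilon\chi)F$ is a Finsler function for small $\epsilon>0$, since strong convexity is an open condition and $SM$ is compact. Lemma~\ref{Le:converse} with $f=0$ gives $d_{F'}=d_F$ on $M\times\Gamma$. On the other hand, $F'(v)=1-\epsilon$ and $(F')^*(\ell(v))\ge(1-\epsilon)^{-1}$.

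(3) Let $(M,F)$ be the round unit sphere with an open ball of small radius $\epsilon$ about the north pole removed, and let $\Gamma=\p M$. A minimizer from a thin band about the equator to $\Gamma$ has length less than $3\pi/4$, and it follows a great circle until it first meets $\Gamma$. So over the band, the vectors of $\ell^{-1}(A)$ make an angle $O(\epsilon)$ with the northward direction. Over the band we can therefore choose a smooth odd function $\chi$, homogeneous of degree zero, that equals $1$ near $\ell^{-1}(A)$. Let $f\ne0$ be smooth, supported in the band and $C^1$-small. Then
\[
F'(v)=F(v)+\chi(v)\,df(v)
\]
is a reversible Finsler function. By Lemma~\ref{Le:converse}, \eqref{eq:gauge} holds for $F$ and $F'$ with this $f$ and with $\Psi$ the identity.

(4) Let $L>3$ and let $M_1\subset\R\times[0,\infty)$ be a compact convex Euclidean domain whose smooth boundary contains $J=[-1,L]\times\{0\}$. Put $\Gamma=(-1,0)\times\{0\}$. Attach a compact pocket $P\subset[1,2]\times(-\infty,0]$, chosen independently of $L$, so that $M_2=M_1\cup P$ is a connected smooth domain with at least one hole. By convexity, $r^2_x=r^1_x$ for $x\in M_1$.

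The nearest point projection onto $[-1,L]\times(-\infty,0]$ retracts $M_2$ onto $J\cup P$ without increasing lengths. Every curve in $J\cup P$ from $P$ to $\Gamma$ passes through the origin. For $x\in P$ we thus have $r^2_x(z)=a+|z|$, where $a=d_2(x,0)$ is bounded independently of $L$. If $L$ exceeds this bound, then $r^2_x=r^1_{(a,0)}$. The two families of distance functions are therefore equal.

For $n>2$, take the Riemannian products of $M_1$, $M_2$ and $\Gamma$ with a flat torus of dimension $n-2$. Squared distances add in a product, so the families remain equal. In all cases the first Betti numbers of the two manifolds differ.
\end{proof}

\subsection{Global and analytic determination}

\begin{proof}[Proof of Theorem~\ref{Th:global}]
Assume (1). Lemma~\ref{Le:convex} gives $\Omega_1=M_1$. By Theorem~\ref{Th:main}, $\Omega_2=\Psi(M_1)$ is compact. It is also open and $M_2$ is connected, so $\Omega_2=M_2$. Theorem~\ref{Th:main} now gives (2). If the families of distance functions themselves agree, then each $r^1_x$ equals some $r^2_y\circ\phi$. Here $y=\Psi(x)$ by Lemma~\ref{Le:injective}, so $f(x)=0$.

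Assume (2). The function $\Psi^*F_2-F_1-df$ vanishes on the open set $\widehat G_1$. By Lemma~\ref{Le:dense}, its fiber derivative vanishes on $\overline G_1\cap SM_1$. This set equals $\ell_1^{-1}(A_1)$ by Theorem~\ref{Th:sharp}(1). Lemma~\ref{Le:converse} then gives \eqref{eq:gauge} on $M_1\times\Gamma_1$. This implies (1), and for $f=0$ it implies that the families of distance functions agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:analytic}]
Let $x\in X_1$ be an interior point. By Lemma~\ref{Le:visible}, the open set $\widehat G_1\cap T_xM_1$ is not empty. The function $\Psi^*F_2-F_1-df$ vanishes there and is real analytic on the connected set $T_xM_1\setminus\{0\}$. So it vanishes on $T_xM_1$, and by continuity on $TX_1$.

If both metrics are reversible, then $df$ is both even and odd, so $df=0$. Suppose also that $U_1=M_1$. If $(x,z)$ is direct and $c\colon[0,T]\to M_1$ is a minimizer from $x$ to $z$, then $(c(t),z)$ is direct for all $t<T$. So each point of $\Omega_1$ is joined to $\Gamma_1$ within $\Omega_1$. Since $f=0$ on $\Gamma_1$, we get $f=0$.
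\end{proof}

\appendix

\section{Shortest curves in Finsler manifolds with boundary}\label{Se:appendix}

A Finsler function is smooth and positive off the zero section, positively homogeneous of degree one, and such that the fiberwise Hessian of $F^2$ is positive definite. It extends from $M$ to the double $N$ of $M$: extend $F^2$ slightly across $\p M$ and join it to a Riemannian metric by a partition of unity on $N$.

The dual norm is $F^*(p)=\max\{p(v):F(v)=1\}$. The Legendre transform $\ell=\frac12\p_vF^2$ maps $SM$ diffeomorphically onto $\{F^*=1\}$. For a unit vector $v$ we have $\ell(v)=\p_vF(v)$ and $\p_pF^*(\ell(v))=v$, and
\begin{equation}\label{eq:fundamental}
\ell(v)(w)\le F(w),\qquad\text{with equality exactly for }w\in[0,\infty)v .
\end{equation}

We use the following standard facts about $N$; see \cite[Chapters 5--7]{BCS} or \cite{Shen}. Unit speed shortest curves are geodesics. Short geodesics have no conjugate points and are the unique shortest curves between their endpoints. The exponential map is $C^1$, smooth away from the origin and non-singular at the origin, and it satisfies Gauss' lemma. If an endpoint of a geodesic is conjugate to an intermediate point, then the index form is negative on some piecewise smooth normal field vanishing at both ends.

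The regularity of shortest curves in the presence of a boundary is known; see \cite{AA} for Riemannian manifolds and \cite{CS,Cor} for Finsler versions. We include a proof of the uniform statement that we need.

\begin{Lemma}\label{Le:minimizers}
Any two distinct points of $M$ are joined by a minimizer. Minimizers are of class $C^{1,1/2}$ with a uniform bound. In particular, a sequence of minimizers with lengths bounded away from zero has a subsequence that converges to a minimizer in $C^1$, after linear reparametrization. If $c\colon[0,T]\to M$ is a minimizer from $x$ to $z$, then in local coordinates
\begin{align}
d(x,z')&\le d(x,z)+\ell(\dot c(T))(z'-z)+o(|z'-z|),\label{eq:var_end}\\
d(x',z)&\le d(x,z)-\ell(\dot c(0))(x'-x)+o(|x'-x|)\label{eq:var_start}
\end{align}
as $z'\to z$ and $x'\to x$ in $M$.
\end{Lemma}

\begin{proof}
Lipschitz minimizers exist by the Arzel\`a--Ascoli theorem and the lower semicontinuity of length. Cover $M$ by finitely many charts onto balls and half-balls, and write $F_q$ for the norm at the point $q$. If $a,b,q$ lie within distance $O(t)$ of each other, then
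\begin{equation}\label{eq:frozen}
d(a,b)=F_q(b-a)+O(t^2),
\end{equation}
uniformly as $t\to0$. The straight segment gives the upper bound. The lower bound follows by replacing $F$ by $F_q$ along a minimizer and using the convexity of $F_q$.

Let $c$ be a minimizer, $I$ an interval of small length $t$ in its domain, $q\in c(I)$, and $m$ the mean of $\dot c$ over $I$. Then $F_q(\dot c)=1+O(t)$ almost everywhere on $I$, and $F_q(m)=1+O(t)$ by \eqref{eq:frozen}. The uniform convexity of $F_q^2$ gives
\[
\frac1t\int_I|\dot c-m|^2\le C\Big(\frac1t\int_IF_q(\dot c)^2-F_q(m)^2\Big)\le C't .
\]
By Campanato's criterion \cite{Cam}, such a bound on all short intervals implies that $\dot c$ is H\"older continuous with exponent $\frac12$, with a constant controlled by $C'$. The compactness claim follows from the Arzel\`a--Ascoli theorem.

For \eqref{eq:var_end}, put $\delta=|z'-z|$, $t=\delta^{2/3}$ and $a=c(T-t)$. Then $w=z-a=t(\dot c(T)+o(1))$, and \eqref{eq:frozen} gives
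\[
d(x,z')-d(x,z)\le d(a,z')-d(a,z)=F_z(w+z'-z)-F_z(w)+O(\delta^{4/3}).
\]
Since $\delta/t\to0$ and $\p_vF_z$ is homogeneous of degree zero, the right-hand side equals $\ell(\dot c(T))(z'-z)+o(\delta)$. The proof of \eqref{eq:var_start} is the same.
\end{proof}

\end{document}
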